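\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\pos}[2]{\langle #1,#2\rangle}
\newcommand{\out}[2]{{!}(#1,#2)}
\newcommand{\inp}[2]{{?}(#1,#2)}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\ring}{\mathsf{ring}}
\newcommand{\thr}{\mathsf{thr}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\coNP}{\textnormal{coNP}}
\newcommand{\PSPACE}{\textnormal{PSPACE}}

\title{Deconfined Schedules and the Complexity of\\ Synchronous Dataflow}
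\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liveness and throughput are the two basic analysis problems for synchronous dataflow graphs, also known as weighted event graphs. The known exact algorithms take exponential time, and the complexity of both problems has been a long-standing question. We prove that liveness is \coNP-complete and that throughput is \PSPACE-complete. Hardness already holds for a single ring of actors with rates at most $3$ and at most two initial tokens per channel. The proofs describe a ring by one sequential schedule with separate outputs and inputs, and show that such schedules can evaluate arbitrary Boolean formulas. The bound on the rates is sharp: for rings with rates at most $2$ both problems are solvable in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Synchronous dataflow graphs}~\cite{LM87} are a standard model of signal processing and streaming software. A graph consists of actors which exchange tokens over unbounded channels, and each firing of an actor reads and writes fixed numbers of tokens, called \emph{rates}. In spite of the name, communication is asynchronous. The model goes back to the computation graphs of~\cite{KM66}, and in Petri net theory it is studied under the names of weighted event graphs and weighted T-systems~\cite{TCCS92}. A designer asks two questions about such a graph. \emph{Liveness} is the question whether the actors can go on firing forever. \emph{Throughput} is the number of firings per time unit which they can sustain when every firing has a duration.

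If all rates are $1$, both questions are answered in polynomial time~\cite{CHEP71,Rei68}. The usual way of handling other rates is to unfold the graph into one with unit rates~\cite{SB00}, or to simulate it~\cite{LM87,GGS06}. Both methods take exponential time in the worst case. Much work has gone into avoiding this cost, giving polynomial sufficient conditions for liveness~\cite{MM09}, polynomial bounds on the throughput~\cite{BHMM12}, and exact algorithms which are fast in practice~\cite{BMD16}. This literature leaves the complexity of the two problems open, and to the best of our knowledge it has not been determined since.

Our approach resembles an idea from session types. Dagnino, Giannini and Dezani-Ciancaglini~\cite{DGD23} describe an asynchronous network by a \emph{deconfined} global type. This is a single sequential description in which outputs and inputs are separate steps, so that outputs may run far ahead of the inputs which consume them. Every network has such a description, obtained by letting its participants move in turn. Since the description is sequential, it can be programmed like a machine. In~\cite{DGD23} it is programmed as a queue machine, which shows that its well-formedness is undecidable.

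Dataflow actors make no choices and tokens carry no labels, so there seems to be nothing to program. However, when the actors of a ring move in turn, one piece of information does travel around the ring: the number of firings performed so far. An output multiplies this number and an input divides it, rounding down. We call a sequence of such steps a \emph{deconfined schedule}. A long run of outputs creates enough room to round the number, observe what was lost, and then recover it exactly. In this way a schedule can read the binary digits of the number without destroying them. We obtain the following results.
\begin{itemize}
\item Liveness is \coNP-complete (Theorem~\ref{thm:live}).
\item Comparing the throughput with a given rational is \PSPACE-complete, even for live graphs (Theorem~\ref{thm:thr}).
\item Both lower bounds hold for rings with rates in $\{1,2,3\}$, unit durations and at most two initial tokens per channel. Hence they do not depend on numbers being written in binary.
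\item With rates in $\{1,2\}$, liveness of all graphs and throughput of rings can be computed in polynomial time (Theorem~\ref{thm:easy}).
\end{itemize}

Our \emph{running example} shows the mechanism in its smallest form. An actor $a$ sends $3$ tokens per firing to an actor $b$, which reads them $2$ at a time. The actor $b$ sends $2$ tokens per firing back to $a$, which reads them $3$ at a time. Initially the first channel is empty and the second one holds $3$ tokens. Writing the contents of the two channels as a pair, the only execution is
\[
(0,3)\xrightarrow{a}(3,0)\xrightarrow{b}(1,2),
\]
and it ends in a deadlock. The reason can be read off the firing counts. If $a$ has fired $n$ times, then $b$ can fire $\fl{3n/2}$ times in all, and this allows $a$ to fire
\[
\left\lfloor\frac{2\fl{3n/2}+3}{3}\right\rfloor=
\begin{cases}n+1&\text{if $n$ is even}\\ n&\text{if $n$ is odd}\end{cases}
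\]
times in all. So the ring tests the last binary digit of $n$, and it stops as soon as the test fails.

\paragraph{Outline.} Section~\ref{sec:model} presents dataflow graphs and the two problems. Section~\ref{sec:wild} introduces deconfined schedules and shows that they compute a large class of monotone maps. The upper bounds are in Section~\ref{sec:tame} and the matching lower bounds in Section~\ref{sec:hard}. Section~\ref{sec:easy} treats rates at most $2$. Section~\ref{sec:related} compares the results with earlier work and lists open questions.

\section{A Core Model for Synchronous Dataflow}\label{sec:model}

As usual we consider graphs which are strongly connected and whose rates are consistent.

\begin{defi}[Dataflow graphs]
A \emph{graph} is a finite strongly connected directed multigraph with at least one edge, where loops are allowed. Its vertices are called \emph{actors} and its edges \emph{channels}.
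\begin{enumerate}
\item Each channel $e\colon u\to v$ has a \emph{production rate} $p_e\ge1$, a \emph{consumption rate} $c_e\ge1$ and $m_e\ge0$ \emph{initial tokens}. Each actor $v$ has a \emph{duration} $d_v\ge1$. All these numbers are integers.
\item There is a \emph{repetition vector}, that is, a vector $q$ of positive integers with $p_eq_u=c_eq_v$ for all channels $e\colon u\to v$.
\end{enumerate}
A graph is a \emph{ring} if it consists of one simple cycle.
\end{defi}

Numbers are written in binary. A repetition vector with polynomially many bits can be computed in polynomial time, by propagating the ratios along a spanning tree and clearing denominators. We fix one.

A \emph{state} $x$ records how many times each actor has fired, and the initial state is $0$. In state $x$ the channel $e\colon u\to v$ holds $m_e+p_ex_u-c_ex_v$ tokens. An actor $v$ is \emph{enabled} if each channel $e$ entering it holds at least $c_e$ tokens, and firing it increments $x_v$.

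\begin{defi}[Liveness]
A state is \emph{dead} if it enables no actor. A graph is \emph{live} if no dead state is reachable.
\end{defi}

It is convenient to express enabling by the \emph{transfer function} of a channel:
\[
f_e(n)=\left\lfloor\frac{p_en+m_e}{c_e}\right\rfloor .
\]
The actor $v$ is enabled in $x$ iff $x_v<f_e(x_u)$ for all $e\colon u\to v$. Every reachable state satisfies $x_v\le f_e(x_u)$ for all $e\colon u\to v$.

For a walk $\pi=e_1\cdots e_k$ let $f_\pi=f_{e_k}\circ\dots\circ f_{e_1}$, and let $d(\pi)$ be the sum of the durations of the sources of $e_1,\dots,e_k$. The function $f_\pi\colon\N\to\N$ is nondecreasing. If $\pi$ leads from $u$ to $v$, then
\begin{equation}\label{eq:period}
f_\pi(n+q_u)=f_\pi(n)+q_v .
\end{equation}

That deadlocks are caused by cycles is well known~\cite{KM66,TCCS92}. We need the following form of this fact.

\begin{lem}\label{lem:block}
The following are equivalent.
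\begin{enumerate}
\item\label{b1} The graph is not live.
\item\label{b2} There is a simple cycle such that, for each actor $v$ on it, the walk $\pi$ going once around it from $v$ satisfies $f_\pi(n)=n$ for some $0\le n<q_v$.
\item\label{b3} There are a nonempty closed walk $\pi$ and $n\in\N$ with $f_\pi(n)\le n$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{b1})$\Rightarrow$(\ref{b2}). In a reachable dead state $x$ every actor $v$ has an entering channel $e\colon u\to v$ with $x_v=f_e(x_u)$. Following such channels backwards we find a simple cycle. Going around it from any of its actors $v$ gives $f_\pi(x_v)=x_v$. By~\eqref{eq:period} we can reduce $x_v$ modulo $q_v$.

(\ref{b2})$\Rightarrow$(\ref{b3}) is immediate.

(\ref{b3})$\Rightarrow$(\ref{b1}). Let $\pi=e_1\cdots e_k$ visit $v_0,\dots,v_k=v_0$. Put $n_0=n$ and $n_i=f_{e_i}(n_{i-1})$, so that $n_k\le n_0$. We claim that every reachable state satisfies $x_{v_i}\le n_i$ for all $i$. This is true initially. If $v_i$ fires in $x$ and $i\ge1$, then $x_{v_i}+1\le f_{e_i}(x_{v_{i-1}})\le n_i$. The case $i=0$ follows from the case $i=k$. So the count of $v_0$ is bounded, and by strong connectivity all counts are bounded. Hence every maximal execution ends in a dead state.
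\end{proof}

In a \emph{timed execution} a firing of $v$ removes its input tokens when it starts and delivers its output tokens $d_v$ time units later. Firings of the same actor may overlap. One forbids this by giving the actor a loop with both rates $1$ and one token. In the \emph{self-timed} execution every firing starts as early as possible. The number $X_v(t)$ of firings of $v$ which it has started by time $t\in\Z$ is given by
\begin{equation}\label{eq:timed}
X_v(t)=0\quad\text{if }t<0,\qquad\qquad
X_v(t)=\min_{e\colon u\to v}f_e\bigl(X_u(t-d_u)\bigr)\quad\text{if }t\ge0 .
\end{equation}
The counts of any other timed execution satisfy~\eqref{eq:timed} with $\le$ in place of the second equality. By induction on $t$ they are at most $X_v(t)$.

\begin{defi}[Throughput]
The \emph{throughput} of an actor $v$ is $\thr(v)=\lim_{t\to\infty}X_v(t)/t$. The \emph{throughput problem} asks, given a graph, an actor $v$ and a rational $\theta$, whether $\thr(v)\ge\theta$.
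\end{defi}

The limit always exists. This is standard, and Lemma~\ref{lem:phase} includes a proof. Like deadlocks, the counts $X_v(t)$ are determined by walks.

\begin{lem}\label{lem:walk}
$X_v(t)$ is the least value of $f_\pi(0)$ over the walks $\pi$ which end in $v$ and satisfy $d(\pi)>t$.
\end{lem}
\begin{proof}
By induction on $t$. If $t<0$, the empty walk gives the value $0$. If $t\ge0$, the walks in question are those of the form $\pi'e$ with $e\colon u\to v$ and $d(\pi')>t-d_u$. The statement follows from~\eqref{eq:timed}, since the nondecreasing function $f_e$ commutes with minima.
\end{proof}

\section{A Wild Language of Schedules}\label{sec:wild}

We first define schedules and relate them to rings. Then we program them: we begin with tests of single digits, go on to Boolean formulas, and end with monotone maps.

\subsection{Deconfined schedules}

\begin{defi}[Schedules]
A \emph{schedule} $S$ is a nonempty finite sequence of \emph{outputs} $\out pm$ and \emph{inputs} $\inp cm$, with \emph{rates} $p,c\ge1$ and \emph{offsets} $m\ge0$. These steps denote the functions
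\[
\out pm\colon\ n\mapsto pn+m,\qquad\qquad \inp cm\colon\ n\mapsto\fl{(n+m)/c},
\]
and $\sem S\colon\N\to\N$ applies the steps of $S$ from left to right. The schedule is \emph{balanced} if the product of its output rates equals the product of its input rates. It is \emph{small} if its rates are at most $3$ and its offsets at most $2$.
\end{defi}

Balancing concerns only the whole schedule. In particular, any number of outputs may come before the first input.

A balanced schedule $S$ of length $L$ defines a ring $\ring(S)$ with actors $v_0,\dots,v_{L-1}$, all of duration $1$. The $i$-th step gives the channel from $v_{i-1}$ to $v_{i\bmod L}$. For an output $\out pm$ the channel has production rate $p$ and consumption rate $1$. For an input $\inp cm$ it has production rate $1$ and consumption rate $c$. In both cases it holds $m$ initial tokens. Balancing guarantees that there is a repetition vector.

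The \emph{tour function} of a ring at an actor $v_0$ is the transfer function $F$ of the walk going once around the ring from $v_0$. For $\ring(S)$ it is $\sem S$. It describes the execution in which the actors move in turn, each firing as often as it can: one round takes the count of $v_0$ from $n$ to $F(n)$. The next theorem says that this one sequential execution determines both properties of the ring. We write $\rho(F)=\lim_{k\to\infty}F^k(0)/k$.

\begin{thm}[Fidelity]\label{thm:fid}
Let $F$ be the tour function of a ring at $v_0$, and let $d$ be the sum of its durations.
\begin{enumerate}
\item The ring is live iff $F(n)>n$ for all $n\in\N$.
\item $\thr(v_0)=\rho(F)/d$.
\end{enumerate}
\end{thm}
\begin{proof}
The first item is Lemma~\ref{lem:block}, since a ring has only one simple cycle. For the second, a walk ending in $v_0$ has duration at least $kd$ iff it ends with $k$ complete tours. By Lemma~\ref{lem:walk} and monotonicity, $X_{v_0}(kd-1)=F^k(0)$.
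\end{proof}

\begin{exa}\label{ex:run}
The running example has the same tour function as the ring of the small balanced schedule $\out30;\inp20;\out21;\inp32$. It is not live, since $F(1)=1$. With a fourth token on the channel from $b$ to $a$ we get $F(n)=n+1$ for all $n$. Then the ring is live, and with unit durations $\thr(a)=1/2$.
\end{exa}

Small schedules can simulate steps with large rates. Let $b\in\{2,3\}$ and $k\ge1$, and let $0\le m<b^k$ have the digits $m_{k-1},\dots,m_0$ in base $b$, where $m_0$ is the least significant. We define
\[
\Out(b^k,m)=\out b{m_{k-1}};\dots;\out b{m_0},\qquad\qquad
\In(b^k,m)=\inp b{m_0};\dots;\inp b{m_{k-1}} .
\]
The first computes $n\mapsto b^kn+m$. The second computes $n\mapsto\fl{(n+m)/b^k}$, by the identity $\fl{(\fl{x/c}+y)/c'}=\fl{(x+cy)/(cc')}$ for integers $x,y$.

\subsection{Evaluating formulas}

A \emph{formula} is built from the constants $0,1$ and the literals $z_a,\neg z_a$, where $0\le a<\ell$, by binary conjunctions and disjunctions. Constants and literals have depth $0$. For $u\in\Z$ we denote by $\varphi(u)\in\{0,1\}$ the value of $\varphi$ when $z_a$ is the binary digit of weight $2^a$ in $u\bmod2^\ell$.

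The next lemma is the core of the paper. To read a binary digit, a schedule first spreads the possible counts apart by a power of $3$. It then rounds to a multiple of a power of $2$, and finally rounds back to the original grid. The count comes back either unchanged or increased by one, depending on the digit.

\begin{lem}\label{lem:gate}
Given a formula $\varphi$ of depth $h$, an integer $r\ge\ell+h$ in unary and $o\in\Z$, one can construct in polynomial time a small balanced schedule $S$ such that
\[
\sem S(n)=n+\varphi(3^rn+o)\qquad\text{for all }n\in\N .
\]
\end{lem}
\begin{proof}
By induction on $\varphi$. For a constant $m\in\{0,1\}$ take $\out1m$.

\emph{Case $\varphi=\neg z_a$ or $\varphi=z_a$.} Let $K=3^r$ and $H=2^a$. Then $2H\le2^\ell<K$. Choose $m$ with $1\le m\le2H$ such that, modulo $2H$, we have $m\equiv o$ if $\varphi=\neg z_a$ and $m\equiv o+H$ if $\varphi=z_a$. Put $\delta=(Kn+m)\bmod2H$. Adding $H$ flips the digit of weight $2^a$. So in both cases $\varphi(Kn+o)=1$ iff $\delta<H$. Take
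\[
S=\Out(K,m);\ \In(2H,0);\ \Out(2H,H-1);\ \In(K,K-m).
\]
All four offsets are in the required ranges, and $S$ is balanced. The first three parts take $n$ to $Kn+m-\delta+H-1$. Therefore
\[
\sem S(n)=\left\lfloor\frac{K(n+1)+(H-1-\delta)}{K}\right\rfloor .
\]
As $|H-1-\delta|\le H<K$, this is $n+1$ if $\delta<H$, and $n$ otherwise.

\emph{Case $\varphi=\varphi_1\wedge\varphi_2$.} Let $S_1$ be the schedule for $(\varphi_1,r-1,o)$ and $S_2$ the one for $(\varphi_2,r-1,o-3^{r-1})$. Take
\[
S=\out30;\ S_1;\ S_2;\ \inp31 .
\]
Write $u=3^rn+o$. After $S_1$ the value is $3n+\varphi_1(u)$. If $\varphi_1(u)=1$, then $S_2$ adds $\varphi_2(3^{r-1}(3n+1)+o-3^{r-1})=\varphi_2(u)$. If $\varphi_1(u)=0$, then $S_2$ adds at most $1$. So the value after $S_2$ is $3n+2$ if $\varphi(u)=1$, and it is $3n$ or $3n+1$ otherwise. The last step returns $n+\varphi(u)$.

\emph{Case $\varphi=\varphi_1\vee\varphi_2$.} Let $S_i$ be the schedule for $(\varphi_i,r-1,o)$, and take
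\[
S=\out30;\ S_1;\ S_2;\ \inp32 .
\]
If $\varphi_1(u)=0$, the value after $S_2$ is $3n+\varphi_2(u)$. If $\varphi_1(u)=1$, it is $3n+1$ or $3n+2$. So it is $3n$ iff $\varphi(u)=0$, and the last step returns $n+\varphi(u)$.

Each literal contributes $O(r)$ steps and each connective two, and $o$ matters only modulo $2^\ell$. Hence the construction takes polynomial time.
\end{proof}

\begin{exa}
For $\varphi=\neg z_0$, $\ell=r=1$ and $o=0$ the proof gives $\out32;\inp20;\out20;\inp31$. This schedule computes the tour function of the running example.
\end{exa}

Lemma~\ref{lem:gate} reads the digits of $3^rn$. For throughput we need the digits of $n$ itself, and we get them by undoing the multiplication inside the formula. We use the classical fact that the binary digits of the product of two $\ell$-digit numbers are computed by circuits with fan-in $2$ and depth $O(\log\ell)$, which can be constructed in polynomial time~\cite{Wal64,Weg87}. Unfolding these circuits and pushing negations to the leaves gives formulas of polynomial size for the digits and for their negations.

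\begin{lem}\label{lem:plain}
Given a formula $\varphi$ and $o\in\Z$, one can construct in polynomial time a small balanced schedule $S$ such that $\sem S(n)=n+\varphi(n+o)$ for all $n\in\N$.
\end{lem}
\begin{proof}
Let $h$ be the depth of $\varphi$, and let $h'$ bound the depth of the multiplication formulas. Put $r=\ell+h+h'$, and let $\kappa$ be the inverse of $3^r$ modulo $2^\ell$. In the multiplication formulas, replace the second factor by the digits of $\kappa$. Substitute the results for the literals of $\varphi$. This gives a formula $\psi$ of polynomial size and depth at most $h+h'$ with $\psi(u)=\varphi(\kappa u)$ for all $u$. Lemma~\ref{lem:gate} applied to $(\psi,r,3^ro)$ yields a schedule which computes $n+\psi(3^r(n+o))=n+\varphi(n+o)$.
\end{proof}

\subsection{Computing monotone maps}

Every tour function is nondecreasing. We now show that, for maps which advance by a small amount described by formulas, this is the only restriction.

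\begin{thm}\label{thm:wild}
Let $F\colon\Z\to\Z$ be nondecreasing, with $n\le F(n)\le n+C$ for all $n$, where $C\ge1$. Let $\varphi_1,\dots,\varphi_C$ be formulas such that $\varphi_i(n)=1$ iff $F(n)\ge n+i$. From these formulas one can construct in polynomial time a small balanced schedule $S$ with $\sem S(n)=F(n)$ for all $n\in\N$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:plain} there are schedules $S_i$ with $\sem{S_i}(y)=y+\varphi_i(y-i+1)$. So $S_i$ increments $y$ iff $F(y-i+1)>y$. We prove by induction on $i$ that $S_1;\dots;S_i$ takes $n$ to $\min(F(n),n+i)$. The theorem follows for $i=C$.

For $i=0$ the claim is $n=\min(F(n),n)$. For $i>0$ the schedule $S_i$ receives $y=\min(F(n),n+i-1)$. There are two cases.
\begin{itemize}
\item If $F(n)\ge n+i$, then $y=n+i-1$ and $F(y-i+1)=F(n)>y$. The result is $n+i$.
\item Otherwise $y=F(n)$ and $y-i+1\le n$. By monotonicity $F(y-i+1)\le y$. The result is $F(n)$.\qedhere
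\end{itemize}
\end{proof}

\section{Taming Graphs}\label{sec:tame}

In this section we prove the upper bounds, for arbitrary graphs. They follow from familiar characterisations, and we include the arguments for completeness.

\begin{prop}\label{prop:conp}
Liveness is in \coNP.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:block}, a graph is not live iff there are a simple cycle $\pi$, starting at some actor $v$, and a number $n<q_v$ with $f_\pi(n)=n$. This certificate has polynomial size and can be checked in polynomial time.
\end{proof}

For throughput we use a variant of the usual unfolding~\cite{SB00}. The \emph{phase graph} has the nodes $(u,i)$ with $0\le i<q_u$. For each channel $e\colon u\to v$ and each $0\le i<q_u$, it has an edge from $(u,i)$ to $(v,f_e(i)\bmod q_v)$ with \emph{gain} $\fl{f_e(i)/q_v}$ and duration $d_u$. A node is \emph{reachable} if it can be reached from some node $(u,0)$. Let $\lambda$ be the least ratio of total gain to total duration among the simple cycles of reachable nodes.

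\begin{lem}\label{lem:phase}
For every actor $v$, the quotient $X_v(t)/t$ tends to $q_v\lambda$.
\end{lem}
\begin{proof}
A walk $\pi$ from $u$ to $v$ lifts to a unique walk of the phase graph starting in $(u,0)$. If the lifted walk has gain $g$ and ends in $(v,j)$, then $f_\pi(0)=gq_v+j$ by~\eqref{eq:period}. Below, the constants in $O(1)$ depend only on the graph.

The lifted walk decomposes into simple cycles of reachable nodes and one simple path. So $g\ge\lambda d(\pi)-O(1)$, and Lemma~\ref{lem:walk} gives $X_v(t)\ge q_v\lambda t-O(1)$.

Conversely, walk from some node $(u,0)$ to a cycle of ratio $\lambda$. Go around this cycle until the duration exceeds $t$, and then follow a simple path of the original graph to $v$. The gain is at most $\lambda t+O(1)$. Lemma~\ref{lem:walk} gives $X_v(t)\le q_v\lambda t+O(1)$.
\end{proof}

\begin{prop}\label{prop:pspace}
The throughput problem is in \PSPACE.
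\end{prop}
\begin{proof}
By Lemma~\ref{lem:phase}, $\thr(v)<\theta$ iff some reachable node lies on a nonempty closed walk whose gain $g$ and duration $d$ satisfy $q_vg<\theta d$. Both this walk and the path leading to it can be taken of length at most $\sum_uq_u$. We guess them edge by edge, storing two nodes, a step counter, $g$ and $d$. This takes polynomial space, and we conclude by Savitch's theorem~\cite{Sav70}.
\end{proof}

\section{The hardness of liveness and throughput}\label{sec:hard}

We call a ring \emph{small} if its rates are at most $3$, its durations are $1$, and each of its channels holds at most two initial tokens. If $S$ is small and balanced, then $\ring(S)$ is small.

\subsection{Liveness}

\begin{thm}[Liveness]\label{thm:live}
Liveness is \coNP-complete, and it is \coNP-hard already for small rings.
\end{thm}
\begin{proof}
Membership is Proposition~\ref{prop:conp}. For hardness we reduce from the tautology problem. Given a formula $\varphi$ of depth $h$, let $r=\ell+h$. Let $S$ be the schedule of Lemma~\ref{lem:gate} for $(\varphi,r,0)$. By Theorem~\ref{thm:fid}, $\ring(S)$ is live iff $\varphi(3^rn)=1$ for all $n\in\N$. Since $3^r$ is odd, $3^rn$ takes all values modulo $2^\ell$. So the ring is live iff $\varphi$ is a tautology.
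\end{proof}

\subsection{Throughput}

Liveness looks at each count separately, whereas throughput depends on the whole orbit of the tour function. We let the high digits of the count enumerate the assignments of a quantified formula, and we keep the state of its evaluation in the low digits. The evaluation has to be monotone in this state, so that Theorem~\ref{thm:wild} applies.

Fix a quantified Boolean formula
\[
\Phi=Q_\ell z_{\ell-1}\cdots Q_1z_0.\ \varphi\qquad\text{with }\ell\ge1,
\]
and let $N=2^\ell$. Deciding whether $\Phi$ is true is \PSPACE-complete~\cite{SM73}. We view $\Phi$ as a complete binary tree with leaves $0,\dots,N-1$, from left to right. The leaf $j$ has the value $\varphi(j)$. A node of height $h\ge1$ is a disjunction if $Q_h=\exists$ and a conjunction if $Q_h=\forall$. Let $k(j)$ be the number of trailing ones in the binary expansion of $j$. Then $j$ is the rightmost leaf of its ancestor of height $k(j)$, and this ancestor is a left child unless $j=N-1$.

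\begin{defi}[Evaluation states]
A node is \emph{decided at $j$} if the leaf $j$ lies in its right subtree, and either it is a disjunction whose left child is true, or it is a conjunction whose left child is false. We put $s_j=0$ if no node is decided at $j$. Otherwise let $h$ be the height of the highest such node. We put $s_j=h$ if it is a disjunction and $s_j=-h$ if it is a conjunction.
\end{defi}

Note that $s_0=0$. For $s\in\Z$ let $\val(j,s)$ be $1$ if $s>0$, be $0$ if $s<0$, and be $\varphi(j)$ if $s=0$. For $j<N-1$ and $k=k(j)$ define
\[
\nxt(j,s)=\begin{cases}
s&\text{if }|s|>k\\
k+1&\text{if }|s|\le k,\ Q_{k+1}=\exists\text{ and }\val(j,s)=1\\
-(k+1)&\text{if }|s|\le k,\ Q_{k+1}=\forall\text{ and }\val(j,s)=0\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{lem:eval}
Let $k=k(j)$.
\begin{enumerate}
\item\label{e1} The functions $\val(j,\cdot)$ and $\nxt(j,\cdot)$ are nondecreasing.
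\item\label{e2} If $|s_j|\le k$, then the ancestor of $j$ of height $k$ has the value $\val(j,s_j)$. In particular $\val(N-1,s_{N-1})$ is the truth value of $\Phi$.
\item\label{e3} If $j<N-1$, then $\nxt(j,s_j)=s_{j+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{e1}). This is clear for $\val$. On $[-k,k]$ the value $\nxt(j,s)$ is a nondecreasing function of $\val(j,s)$, and it lies in $[-k-1,k+1]$. Outside $[-k,k]$ the function $\nxt(j,\cdot)$ is the identity.

(\ref{e2}). The ancestors of $j$ of heights $1,\dots,k$ have $j$ in their right subtree. Such an ancestor has the value of its right child if it is not decided at $j$. If it is decided, it is true when it is a disjunction and false when it is a conjunction. So the ancestor of height $k$ has the value of the highest decided one, or the value of the leaf if none is decided. This value is $\val(j,s_j)$.

(\ref{e3}). The leaves $j$ and $j+1$ have the same ancestors from height $k+1$ upwards. We look at the ancestors of $j+1$ according to their height.
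\begin{itemize}
\item One of height greater than $k+1$ has both leaves on the same side. So it is decided at $j$ iff it is decided at $j+1$.
\item The one of height $k+1$ has $j$ on its left and $j+1$ on its right. So it is not decided at $j$, and its left child is the ancestor of $j$ of height $k$.
\item One of height at most $k$ has $j+1$ as its leftmost leaf. So it is not decided at $j+1$.
\end{itemize}
If $|s_j|>k$, it follows that $|s_j|>k+1$ and $s_{j+1}=s_j$. Otherwise the only node which can be decided at $j+1$ is the ancestor of height $k+1$. Its left child has the value $\val(j,s_j)$ by Item~(\ref{e2}), and the statement follows from the definition of $\nxt$.
\end{proof}

\begin{exa}
For $\Phi=\exists z_1\forall z_0.\,z_1$ the leaves have the values $0,0,1,1$, and the states are $0,-1,0,0$. The state $s_1=-1$ records that the first conjunction is already false. At the end $\val(3,0)=1$, so $\Phi$ is true.
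\end{exa}

We now pack a leaf and a state into one count. Let $w$ be the power of $2$ with $\ell<w\le2\ell$. Every integer can be written in exactly one way as
\[
\pos js=2wj+w+s\qquad\text{with }j\in\Z\text{ and }-w\le s<w ,
\]
and we say that it lies in \emph{block} $j$. Writing $\bar\jmath=j\bmod2N$, we define
\[
F_\Phi\pos js=\begin{cases}
\pos{j+1}{\nxt(\bar\jmath,s)}&\text{if }\bar\jmath<N-1\\
\pos{j+1+\val(\bar\jmath,s)}{0}&\text{if }\bar\jmath=N-1\\
\pos{j+1}{0}&\text{if }\bar\jmath\ge N .
\end{cases}
\]
This is well defined, since $\nxt(\bar\jmath,s)$ either equals $s$ or has absolute value at most $\ell$. In each period the first $N$ blocks evaluate $\Phi$ and the other $N$ blocks are idle. One idle block is skipped if $\Phi$ is true.

\begin{lem}\label{lem:F}
The map $F_\Phi$ has the following properties.
\begin{enumerate}
\item\label{F1} It is nondecreasing, and $n<F_\Phi(n)\le n+5w$ for all $n$.
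\item\label{F2} A small balanced schedule which computes it on $\N$ can be constructed from $\Phi$ in polynomial time.
\item\label{F3} $\rho(F_\Phi)=4wN/(2N-\beta)$, where $\beta\in\{0,1\}$ is the truth value of $\Phi$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{F1}). Inside each block the map is nondecreasing by Lemma~\ref{lem:eval}(\ref{e1}). If $\bar\jmath\ne N-1$, block $j$ is mapped into block $j+1$, while block $j+1$ is mapped into later blocks. If $\bar\jmath=N-1$, the images of block $j$ are at most $\pos{j+2}0$, which is the image of the whole block $j+1$. So the map is nondecreasing. The bounds hold because the image of $\pos js$ lies beyond block $j$ and is at most $\pos{j+2}0$.

(\ref{F2}). Let $n=\pos js$. The last $\log_2(2w)$ binary digits of $n$ encode $s$, and the next $\ell+1$ digits encode $\bar\jmath$. The difference $F_\Phi(n)-n$ is determined by four data:
\[
s,\qquad\text{whether }\bar\jmath\ge N,\qquad k(\bar\jmath\bmod N),\qquad\varphi(\bar\jmath).
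\]
These data have at most $8w(\ell+1)$ combinations. Each combination is described by a conjunction of literals together with $\varphi$ or its negation. So, for each $1\le i\le5w$, the condition $F_\Phi(n)\ge n+i$ is a disjunction of polynomially many such formulas. Now apply Theorem~\ref{thm:wild} with $C=5w$.

(\ref{F3}). By Lemma~\ref{lem:eval}(\ref{e3}), the orbit of $\pos00$ reaches $\pos{N-1}{s_{N-1}}$ in $N-1$ steps. By Lemma~\ref{lem:eval}(\ref{e2}) the next step leads to $\pos{N+\beta}0$. Another $N-\beta$ steps lead to $\pos{2N}0=\pos00+4wN$. Since $F_\Phi(n+4wN)=F_\Phi(n)+4wN$, this orbit advances by $4wN$ every $2N-\beta$ steps. Finally $\pos00-4wN\le0\le\pos00$. So, by monotonicity, the orbit of $0$ stays within $4wN$ of the orbit of $\pos00$.
\end{proof}

\begin{thm}[Throughput]\label{thm:thr}
The throughput problem is \PSPACE-complete, and it is \PSPACE-hard already for live small rings.
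\end{thm}
\begin{proof}
Membership is Proposition~\ref{prop:pspace}. For hardness let $S$ be the schedule of Lemma~\ref{lem:F}(\ref{F2}), and let $L$ be its length. By Theorem~\ref{thm:fid} and Lemma~\ref{lem:F}, the ring $\ring(S)$ is live and
\[
\thr(v_0)=\frac{4wN}{(2N-\beta)L}.
\]
So $\Phi$ is true iff $\thr(v_0)\ge4wN/((2N-1)L)$.
\end{proof}

In these rings the firings of an actor overlap. The literature on timed weighted event graphs often excludes this, see for example~\cite{BHMM12}. The complexity is the same under that convention, although our construction then needs durations written in binary and a graph which is not a ring.

\begin{prop}\label{prop:seq}
The throughput problem remains \PSPACE-complete for live graphs in which every actor has a loop with both rates $1$ and one token.
\end{prop}
\begin{proof}
Let $S$ and $L$ be as above, and write $F=F_\Phi$ and $C=5w$. Open $\ring(S)$ into a path $v_0\to\dots\to v_L$, where $v_L$ is a new actor of duration $1$. For $0\le i<C$ add an actor $a_i$ of duration $D$, to be fixed below, with two channels:
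\[
v_L\to a_i\ \text{ with }(p,c,m)=(1,C,C-1-i),\qquad
a_i\to v_0\ \text{ with }(p,c,m)=(C,1,i).
\]
Give every actor the required loop. The result is strongly connected and has a repetition vector. The walk $v_L\to a_i\to v_0$ maps $n$ to the least integer which is at least $n$ and congruent to $i$ modulo $C$. So the minimum over $i$ is $n$.

Consider the walk which makes $k$ tours from $v_0$, choosing each time the $a_i$ which preserves the count. It maps $0$ to $F^k(0)$ and has duration at least $kD$. By Lemma~\ref{lem:walk}, $\thr(v_0)\le\rho(F)/D$.

For a lower bound, consider the following timed execution in rounds. First $v_1,\dots,v_L$ move in turn, each firing as often as it can, one firing after the other. Then the enabled $a_i$ fire simultaneously. Then $v_0$ fires as often as it can. In one round the counts of $v_L$ and $v_0$ go from $n$ to $F(n)\le n+C$. So no $a_i$ needs more than one firing per round. The count of $v_0$ grows without bound, hence the graph is live by the proof of Lemma~\ref{lem:block}.

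The channels of the path have rates at most $3$ and at most two initial tokens. So $v_j$ fires at most $3^jC$ times in each round, including the first. Hence a round takes time at most $D+E$, where $E=(L+1)3^LC$. The self-timed execution is at least as fast, and so $\thr(v_0)\ge\rho(F)/(D+E)$.

Take $D=2NE$, which has polynomially many bits. If $\Phi$ is false, then $\thr(v_0)\le2w/D$. If $\Phi$ is true, then
\[
\thr(v_0)\ \ge\ \frac{4wN}{(2N-1)(D+E)}\ =\ \frac{2w}{D}\cdot\frac{4N^2}{4N^2-1}\ >\ \frac{2w}D .
\]
We use the middle quantity as the threshold.
\end{proof}

\section{Recovering efficiency}\label{sec:easy}

Lemma~\ref{lem:gate} uses two coprime rates, one to keep the count and the other to inspect it. We show that the second rate is necessary. The case $b=2$ of the next theorem covers all graphs with rates at most $2$.

\begin{thm}\label{thm:easy}
Consider graphs whose rates are all powers of one integer $b\ge2$, where $b^0=1$ is allowed. Their liveness is decidable in polynomial time. For rings of this kind, the throughput is computable in polynomial time.
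\end{thm}
\begin{proof}
Every quotient $q_u/q_v$ is a power of $b$ with an integer exponent. Take a simple cycle, choose an actor $v$ on it with $q_v$ minimal, and let $\pi$ go once around the cycle from $v$. The numbers $q_u/q_v$, for $u$ on the cycle, are integers. They form a repetition vector of the cycle whose entry at $v$ is $1$. By~\eqref{eq:period},
\begin{equation}\label{eq:shift}
f_\pi(n)=n+f_\pi(0)\qquad\text{for all }n\in\N .
\end{equation}

Let $V$ be the set of actors. By Lemma~\ref{lem:block} and~\eqref{eq:shift}, the graph is not live iff some nonempty closed walk $\pi$ of length at most $|V|$ has $f_\pi(0)=0$. For all actors $v,u$ and all $j\le|V|$ we compute the least value of $f_\pi(0)$ over the walks of length $j$ from $v$ to $u$. Since transfer functions are nondecreasing, the values for $j+1$ are obtained from those for $j$ by one step of dynamic programming. All numbers have polynomially many bits.

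For a ring of total duration $d$, Theorem~\ref{thm:fid} and~\eqref{eq:shift} give $\thr(v)=f_\pi(0)/d$. For the other actors, $\thr(u)=\thr(v)\,q_u/q_v$ by Lemma~\ref{lem:phase}.
\end{proof}

\section{Related and future works}\label{sec:related}

The use of one sequential description with separate outputs and inputs, and of programming this description to obtain a lower bound, also appears in~\cite{DGD23}. That paper concerns session types and does not discuss dataflow or complexity classes. Its encoding relies on choices between labels, while ours has only counts at its disposal. The fact that dataflow executions are determinate, which underlies Theorem~\ref{thm:fid}, goes back to~\cite{KM66}. Multiplication and rounded division of counts are familiar operators in the algebraic study of weighted event graphs~\cite{CHB14,Gro16}. What is new in Section~\ref{sec:wild} is the class of functions which short compositions of them are shown to compute.

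The closest earlier work on liveness concerns weighted rings. Teruel, Chrz\k{a}stowski-Wachtel, Colom and Silva~\cite{TCCS92} reduce the liveness of a graph to that of its cycles. Chrz\k{a}stowski-Wachtel and Raczunas~\cite{CR93} relate the live markings of a ring to the Frobenius coin problem. This connection points to number-theoretic hardness when the rates are large, and our reduction does not use it. Marchetti and Munier-Kordon~\cite{MM09} give a polynomial sufficient condition for liveness, which is also necessary for rings of two actors. Farrell and Levine~\cite{FL16} prove that halting is NP-complete for chip-firing on directed multigraphs. There a vertex adds up its inputs, whereas a dataflow actor waits for each of them, and edge multiplicities are written in binary.

For throughput, exact methods are based on unfolding~\cite{SB00}, on state space exploration~\cite{GGS06}, or on successively refined periodic schedules~\cite{BMD16}. The NP-hardness results which we know, such as those in~\cite{BML96,MM10}, concern the optimisation of buffers or of initial tokens. They do not concern the analysis of a given graph. Compared with this state of the art:
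\begin{itemize}
\item both analysis problems are now classified, and throughput is harder than liveness unless $\coNP=\PSPACE$;
\item no efficiently checkable sufficient condition for liveness can be complete, even on small rings, unless $\mathrm{P}=\mathrm{NP}$;
\item no polynomial time construction can turn every small ring into a graph with unit rates from which its exact throughput is recovered in polynomial time, unless $\mathrm{P}=\PSPACE$;
\item the lower bounds carry over to the models which contain synchronous dataflow, such as cyclo-static dataflow~\cite{BELP96}.
\end{itemize}

Some ingredients of the reductions have a history in complexity theory. Letting a counter run through all truth assignments by means of its residues goes back to Stockmeyer and Meyer~\cite{SM73}. Cai and Furst~\cite{CF91} showed that \PSPACE{} is captured by exponentially long computations which keep only a clock and a tiny state. Order-preserving evaluation of formulas is related to the work on planar branching programs in~\cite{BLMS98}.

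We leave open the complexity of throughput for graphs with rates at most $2$ which are not rings. We also do not know whether Proposition~\ref{prop:seq} holds with unit durations. Finally, Theorems~\ref{thm:live} and~\ref{thm:thr} suggest that buffer sizing under a liveness or a throughput constraint lies beyond NP, and it would be interesting to classify these problems exactly.

\end{document}
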